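\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

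\begin{document}
\title[Non-vanishing in polylogarithmic level]{Non-vanishing of closed geodesics and Heegner points on modular curves of polylogarithmic level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every class group character of a quadratic field of discriminant $d$ has a Rankin--Selberg convolution with a weight $2$ newform of level $(\log|d|)^{O(1)}$ whose central value (for real fields) or central derivative (for imaginary fields) is non-zero. A single newform of such level works for a positive proportion of the characters in the real case, and for $100\%$ of them in the imaginary case. This settles a variant of a question of Michel on geodesic periods, with no assumption on the class number. The results hold unconditionally for all but $O(X^\eps)$ fields with $|d|\le X$, and for all fields given the recently announced zero-free half-plane for Dirichlet $L$-functions.
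\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a quadratic field of discriminant $d_K$, with narrow class group $\Cl_K^+$ of order $h_K$, and let $p$ be a prime which splits in $K$. Each $A\in\Cl_K^+$ determines a special cycle on the modular curve $Y_0(p)$. This is an oriented closed geodesic $\mathcal C_A(p)$ if $K$ is real, and a Heegner point if $K$ is imaginary. Nordentoft \cite{Nor} proved that sums of the homology classes $[\mathcal C_A(p)]$ over suitable subgroups concentrate around the Eisenstein line of $H_1(Y_0(p),\mathbb R)$ as $d_K\to\infty$. His proof bounds from above the cuspidal part of the cycles
\begin{equation}\label{eq:cycle}
\sum_{A\in\Cl_K^+}\overline\chi(A)[\mathcal C_A(p)],\qquad \chi\in\widehat{\Cl_K^+},
\end{equation}
which by Waldspurger's formula is governed by the central values $L(f\times\chi,1/2)$ of Rankin--Selberg $L$-functions. In this paper we study the opposite problem of showing that the cuspidal part is \emph{not zero}.

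Michel has asked whether, for a fixed cusp form $f$ and a real quadratic field with $h_K\ge d_K^{\delta}$ and $d_K$ large, there is always at least one $\chi$ with $L(f\times\chi,1/2)\ne0$. See \cite[Question 1.1]{CN}, where the question is stated for Maa{\ss} forms and an averaged version is proved. Equidistribution does not answer it for an individual field. For imaginary fields and fixed $f$, Michel--Venkatesh \cite{MV} and Templier \cite{Tem} obtain $|d_K|^\eta$ non-vanishing central values, respectively derivatives, for a small $\eta>0$, out of $|d_K|^{1/2+o(1)}$. If instead $\chi$ is given and $f$ may vary, the first moment computed by Michel--Ramakrishnan \cite[Theorem 2]{MR} for imaginary fields gives a non-vanishing value in level $\gg|d_K|^{1/2+\eps}$.

We show that one can treat every character, and most characters at once, as soon as the level of $f$ is allowed to be a power of $\log|d_K|$.

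\subsection{Statement of results}
All newforms have weight $2$ and trivial nebentypus, and $\mathcal B_p$ denotes the set of those of level $p$. We assume throughout that $|d_K|>12$. We put $r_K=0$ if $K$ is real and $r_K=1$ if $K$ is imaginary. For $f\in\mathcal B_p$ with $p$ split, $L(f\times\chi,s)$ has root number $(-1)^{r_K}$, so that $r_K$ is its least possible order of vanishing at $s=1/2$.

To find small split primes in \emph{every} quadratic field we use the statement
\begin{equation}\label{eq:Q}\tag{Q}
\text{no Dirichlet $L$-function has a zero with $\Re s>7/8$.}
\end{equation}
This is the main theorem of the recent preprint \cite{OAI}. Since it is not yet a published result, we indicate wherever it is used. Theorem \ref{thm:uncond} below does not depend on it. Our first main result is the following.

\begin{thm}\label{thm:every}
Assume \eqref{eq:Q}. For every quadratic field $K$ and every character $\chi$ of $\Cl_K^+$, there is a newform $f$ of level $\ll(\log|d_K|)^{16}$ such that
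$$\operatorname{ord}_{s=1/2}L(f\times\chi,s)=r_K.$$
\end{thm}

\subsubsection{One form for most characters}
Let $\Xi=\{1,\chi_{-3},\chi_{-4},\chi_{12}\}$ be the set of primitive Dirichlet characters of conductor dividing $12$. For real $K$, let $J\in\Cl_K^+$ be the class of $(\sqrt{d_K})$.

\begin{thm}\label{thm:real}
Assume \eqref{eq:Q}. Let $K$ be a real quadratic field and let $0<\delta<1$. Then there are a split prime $p\ll\delta^{-8}(\log d_K)^{16}$, say $p\OO_K=\fp\overline\fp$, and a newform $f\in\mathcal B_p$ such that
$$L((f\otimes\psi)\times\chi,1/2)\neq0$$
for all but at most $\delta h_K$ of the pairs $(\chi,\psi)\in\widehat{\Cl_K^+}\times\Xi$ satisfying
\begin{equation}\label{eq:local}
\chi(J)=-\psi(-1),\qquad \chi(\fp)\ne\psi(p).
\end{equation}
Every $\chi$ belongs to such a pair. In particular, one of the four newforms $f\otimes\psi$ has a non-zero central value for at least $(1-\delta)h_K/4$ characters $\chi$.
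\end{thm}

In the imaginary case the local conditions exclude almost nothing.

\begin{thm}\label{thm:imag}
Assume \eqref{eq:Q}. For every imaginary quadratic field $K$ there are a split prime $p\ll(\log|d_K|)^{24}$ and a newform $f\in\mathcal B_p$ such that
$$\#\{\chi\in\widehat{\Cl_K^+}:L'(f\times\chi,1/2)\ne0\}=h_K\left(1+O\left(\frac{\log\log|d_K|}{\log|d_K|}\right)\right).$$
\end{thm}

Without \eqref{eq:Q} we lose a very sparse set of fields.

\begin{thm}\label{thm:uncond}
For every $\eps>0$ there is a $B>0$ such that the following holds unconditionally. For all but $O_\eps(X^\eps)$ quadratic fields with $|d_K|\le X$, the conclusions of Theorem \ref{thm:every}, Theorem \ref{thm:real} (for $\delta\ge1/\log d_K$) and Theorem \ref{thm:imag} hold with levels $\ll(\log|d_K|)^B$, and with implied constants depending on $\eps$.
\end{thm}

\begin{remark}
The second condition in \eqref{eq:local} cannot be omitted. Our forms $f$ have root number $+1$. If $\chi$ is the genus character of a factorization $d_K=d_1d_2$ with $d_1,d_2<0$, and $\chi(\fp)=1$, then the factor $L(f\otimes\chi_{d_1},s)$ of $L(f\times\chi,s)$ has root number $-1$.
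\end{remark}

\begin{remark}
Our forms are holomorphic and depend on $K$. Michel's question for a fixed form remains open.
\end{remark}

\subsection{Applications}
Our first application removes the exceptional set in Theorem \ref{thm:real}. The level is still polylogarithmic when the class number is, as is expected for almost all real quadratic fields.

\begin{cor}\label{cor:all}
Assume \eqref{eq:Q}. For every real quadratic field $K$ there are a split prime $p\ll h_K^8(\log d_K)^{16}$ and $f\in\mathcal B_p$ such that $L((f\otimes\psi)\times\chi,1/2)\ne0$ for all pairs $(\chi,\psi)$ satisfying \eqref{eq:local}.
\end{cor}

The second says that the Heegner points of discriminant $d_K$ are asymptotically as independent as possible on an abelian variety of very small dimension.

\begin{cor}\label{cor:rank}
Assume \eqref{eq:Q}. Let $K$ be imaginary quadratic with Hilbert class field $H$. There are a prime $p\ll(\log|d_K|)^{24}$ and a simple quotient $\mathcal A/\Q$ of $J_0(p)$ such that the Hecke module generated by the Heegner points of discriminant $d_K$ in $\mathcal A(H)$ has $\Z$-rank $(1+o(1))h_K\dim\mathcal A$ as $d_K\to-\infty$.
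\end{cor}

\subsection{Geometric interpretation}
The Eisenstein line is spanned by the class $v_E$ of a loop around the cusp at $\infty$. The cycle \eqref{eq:cycle} has coefficients in $\Z[\chi]$. So if it lies \emph{exactly} on that line, then its $v_E$-coordinate is an algebraic integer. When $\chi(J)=-1$, the coordinate is
\begin{equation}\label{eq:coord}
\pm\frac{12(\chi(\fp)-1)L(\chi,0)}{p-1},
\end{equation}
as computed in \cite[Section 5.1]{Nor}. Concentration comes from the size of this number. Non-vanishing will come from its denominator. The crudest use of this observation already gives a real quadratic analogue of the theorem of Michel--Ramakrishnan.

\begin{prop}\label{prop:large}
Let $K$ be real and let $p\gg_\eps d_K^{1/2+\eps}$ be split. If $\chi(J)=-1$ and $\chi(\fp)\ne1$, then $L(f\times\chi,1/2)\ne0$ for some $f\in\mathcal B_p$.
\end{prop}

The exponential gain comes from the fact that $L(\chi,0)$ does not depend on $p$. The product of the numbers $12L(\chi,0)$ over these $\chi$ is an integer of size $d_K^{O(h_K)}$. Hence some prime $\ell\ll\delta^{-1}\log d_K$ divides it at most $\delta h_K$ times. We then choose $p\equiv1\bmod\ell$. Finally, Mazur's multiplicity one theorem allows us to use the same form $f$ for all characters. For imaginary fields, the index of the elliptic units takes the place of the product.

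\begin{remark}
The use of Eisenstein congruences to prove non-vanishing goes back to Mazur \cite{Maz79}, and the descent on Heegner points by modular units is due to Gross \cite{Gro}; see also \cite{Ren}, \cite{KL}. For congruences involving closed geodesics see \cite{LW}, \cite{LM}. For a single genus character, a bound of the shape in Theorem \ref{thm:every} can be extracted from congruences of this kind. What we add is to choose the Eisenstein prime after the field, by a counting argument which handles characters of any order, and nearly all of them simultaneously.
\end{remark}

\section{Arithmetic background}
In this section we fix notation and collect the results that we quote. The letter $C$ denotes a positive absolute constant which may change from line to line. For each prime $\ell$ we fix an isomorphism $\C\cong\overline\Q_\ell$.

\subsection{Ring class characters}
Let $\OO=\Z+c\OO_K$ be the order of discriminant $D=d_Kc^2$. Let $\Pic^+(\OO)$ be its narrow Picard group, which has order $h\le|D|^C$. We identify a character $\chi$ of $\Pic^+(\OO)$ with the associated Hecke character of $K$. It is \emph{primitive} for a unique order containing $\OO$, namely the largest one through whose narrow Picard group it factors. The Galois conjugates of $\chi$ are primitive for the same order.

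We say that $\chi$ is \emph{admissible} if either $K$ is imaginary and $\chi\ne1$, or $K$ is real and $\chi$ is non-trivial at both real places. For a character of $\Cl^+_K$, the latter condition means that $\chi(J)=-1$.

For $A\in\Pic^+(\OO)$ put $\zeta(A,s)=\sum N\fa^{-s}$, where $\fa\subset\OO$ runs over the invertible ideals in $A$. If $\chi$ is primitive for $\OO$, then
\begin{equation}\label{eq:partial}
\sum_{A}\chi(A)\zeta(A,s)=L(\chi,s)=L(\overline\chi,s).
\end{equation}
Indeed, both sides of the first equality are Euler products, and we need only see that the factor on the left at a prime $q\mid c$ is $1$. The non-units of $\OO\otimes\Z_q$ form the set $q\OO'$, where $\OO'=(\Z+\frac cq\OO_K)\otimes\Z_q$. This set is stable under $(\OO')^\times$, on which $\chi$ is non-trivial, so it contributes zero. The second equality follows by conjugating ideals.

\subsection{Homology and the Eisenstein ideal}
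Put $\HH=H_1(X_0(p),\Z)=H_1(Y_0(p),\Z)/\Z v_E$ and $\JJ=J_0(p)$. Let $\T$ be the ring of endomorphisms of $\JJ$ generated by the Hecke operators $T_q$, for primes $q\ne p$, and the Fricke involution $W_p$. The involution $\iota:z\mapsto-\overline z$ acts on $\HH$ and commutes with $\T$.

The modular unit
$$u(z)=\Delta(pz)/\Delta(z),\qquad \operatorname{div}u=(p-1)\big((\infty)-(0)\big),$$
is defined over $\Q$. Its winding number is a homomorphism
$$\Phi:H_1(Y_0(p),\Z)\to\Z,\qquad \Phi(v)=\frac1{2\pi i}\int_v\frac{du}u=\int_v\big(pE_2(pz)-E_2(z)\big)dz .$$
The last integrand is an Eisenstein eigenform and $u(-\overline z)=\overline{u(z)}$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(v_E)=p-1,\qquad \Phi\circ T_q=(1+q)\Phi,\qquad \Phi\circ W_p=\Phi\circ\iota=-\Phi .
\end{equation}
Let $\Psi:\mathrm{SL}_2(\Z)\to\Z$ be the Rademacher symbol, which is a class function. For hyperbolic $\gamma\in\Gamma_0(p)$ we have (see \cite[Section 3.2]{Nor})
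\begin{equation}\label{eq:Rad}
\Phi(\{z,\gamma z\})=\Psi(\gamma')-\Psi(\gamma),\qquad \gamma'=\begin{psmallmatrix}p&0\\0&1\end{psmallmatrix}\gamma\begin{psmallmatrix}p&0\\0&1\end{psmallmatrix}^{-1}.
\end{equation}

For a prime $\ell\ge5$ dividing $p-1$, let $\fm\subset\T$ be the ideal generated by $\ell$, $1+W_p$ and all $1+q-T_q$.

\begin{thm}[Mazur {\cite[Proposition II.9.7 and Section II.16]{Maz77}}]\label{thm:Mazur}
We have $\T/\fm=\F_\ell$. The $\fm$-adic Tate module $T_\fm\JJ\cong\HH\otimes_\T\T_\fm$ is free of rank $2$ over the completion $\T_\fm$. As a Galois module, $T_\fm\JJ/\fm T_\fm\JJ$ has the two constituents $\Z/\ell\Z$ and $\mu_\ell$.
\end{thm}

We call $f\in\mathcal B_p$ \emph{$\ell$-Eisenstein} if its system of eigenvalues $\T\to\overline\Z_\ell$ sends $\fm$ into the maximal ideal, or equivalently extends to $\T_\fm$. Such forms exist, because $\T_\fm$ is a non-zero finite free $\Z_\ell$-algebra.

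\subsection{Special cycles and central values}\label{sec:cycles}
Let $\chi$ be admissible and primitive for $\OO$, and let $p\nmid D$ be split. Choose a prime $\fp$ above $p$, and write $\fp$ also for $\fp\cap\OO$.

Suppose first that $K$ is real, and let $\epsilon>1$ generate the totally positive units of $\OO$. Given an ideal $\fa$ in a class $A\in\Pic^+(\OO)$, choose a positively oriented basis $\omega_1,\omega_2$ of $\fa$ such that $p\omega_1,\omega_2$ is a basis of $\fa\fp$. Define $\gamma_A$ by
\begin{equation}\label{eq:gammaA}
\epsilon\begin{pmatrix}\omega_1\\\omega_2\end{pmatrix}=\gamma_A\begin{pmatrix}\omega_1\\\omega_2\end{pmatrix}.
\end{equation}
As $\epsilon$ preserves $\fa\fp$, we have $\gamma_A\in\Gamma_0(p)$. Its conjugacy class depends only on $A$ and defines the closed geodesic $\mathcal C_A(p)$. We put
$$\widetilde z_\chi=\sum_A\overline\chi(A)[\mathcal C_A(p)]\in H_1(Y_0(p),\Z[\chi]),$$
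and we denote by $z_\chi$ its image in $\HH\otimes\C$.

Suppose next that $K$ is imaginary. Let $H$ be the ring class field of $\OO$, and identify $G=\mathrm{Gal}(H/K)$ with $\Pic^+(\OO)$ by the Artin map $\fa\mapsto\sigma_\fa$. The isogeny $\C/\OO\to\C/\fp^{-1}$ defines a Heegner point $x\in Y_0(p)(H)$. Since $\chi\ne1$, we obtain an element
$$z_\chi=\sum_{\sigma\in G}\overline\chi(\sigma)x^\sigma\in\JJ(H)\otimes\C .$$

In both cases we decompose $z_\chi=\sum_{f\in\mathcal B_p}z_{\chi,f}$ under the action of $\T$. The automorphisms of $\C$ act through the coefficients, so the condition $z_\chi\ne0$ depends only on the Galois orbit of $\chi$.

\begin{lemma}\label{lem:period}
If $z_{\chi,f}\ne0$, then $\operatorname{ord}_{s=1/2}L(f\times\chi,s)=r_K$.
\end{lemma}
\begin{proof}
Note that $L(f\times\chi,s)=L(f\times\overline\chi,s)$. If $K$ is real, then $z_\chi$ pairs non-trivially with $f(z)dz$ or with its complex conjugate. So $\sum_A\eta(A)\int_{\mathcal C_A(p)}f(z)dz\ne0$ for $\eta=\overline\chi$ or $\eta=\chi$. Up to a non-zero factor, this sum is the adelic toric period against $\eta^{\pm1}$ of a vector in the automorphic representation of $f$ (cf.\ \cite[Section 6]{Pop}). By Waldspurger's theorem \cite{Wal}, a non-zero toric period forces $L(f\times\chi,1/2)\ne0$.

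If $K$ is imaginary, then the central value vanishes, and $L'(f\times\chi,1/2)$ is a non-zero multiple of the N\'eron--Tate height of $z_{\chi,f}$. This is the Gross--Zagier formula \cite{GZ}, in the generality of \cite[Theorem 1.1]{CST}.
\end{proof}

\section{Proof of Theorems \ref{thm:every}--\ref{thm:uncond}}
In this section we deduce our main results from the following unconditional statement, which will be proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
Let $\OO$ be a quadratic order of discriminant $D$. Let $\FF$ be a Galois stable set of admissible characters of $\Pic^+(\OO)$, and let $0<\delta<1$. Then there are a prime $\ell\nmid6D$ with $\ell\ll\delta^{-1}\log|D|$ and a subset $\mathcal E\subset\FF$ with $|\mathcal E|\le\delta|\FF|$ with the following property. For every split prime $p\equiv1\bmod\ell$ not dividing $D$, and every $\ell$-Eisenstein $f\in\mathcal B_p$, we have
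$$z_{\chi,f}\ne0\quad\text{for all $\chi\in\FF\setminus\mathcal E$ with $\chi(\fp)\ne1$.}$$
\end{thm}

Here each $z_\chi$ is formed using the order for which $\chi$ is primitive.

\subsection{Small split primes}
For a prime $\ell\nmid6d_K$, let $p(K,\ell)$ be the least prime which splits in $K$ and satisfies
\begin{equation}\label{eq:AP}
p\equiv1\bmod\ell,\qquad p\equiv5\bmod12 .
\end{equation}
Let $\chi_K$ be the Kronecker character of $K$.

\begin{lemma}\label{lem:Q}
Assume \eqref{eq:Q}. Then $p(K,\ell)\ll(\ell\log(\ell|d_K|))^8$.
\end{lemma}
\begin{proof}
Fix a smooth function $W\ge0$ supported in $[1,2]$ with integral $1$. For a Dirichlet character $\eta$ modulo $q$, the explicit formula and \eqref{eq:Q} give
$$\sum_n\Lambda(n)\eta(n)W(n/y)=\mathbf 1_{\eta\text{ principal}}\,y+O(y^{7/8}\log2q),$$
since there are $O(\log q(|t|+2))$ zeros with imaginary part in $[t,t+1]$. We have $|d_K|>12$ and $\ell\nmid d_K$, so $\eta\chi_K$ is non-principal for all $\eta$ modulo $12\ell$. Summing over the integers $n$ in the residue class \eqref{eq:AP}, we get
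$$\sum_n\Lambda(n)(1+\chi_K(n))W(n/y)=\frac y{\varphi(12\ell)}+O\big(y^{7/8}\log(\ell|d_K|)\big).$$
Higher prime powers and ramified primes are absorbed by the error term. Now take $y$ to be a large multiple of $(\ell\log(\ell|d_K|))^8$.
\end{proof}

The substitute for \eqref{eq:Q} is a version of Linnik's large sieve argument for the least non-residue.

\begin{lemma}\label{lem:sieve}
Given $\eps,C_0>0$, there is a $B$ such that all but $O_{\eps,C_0}(X^\eps)$ quadratic fields with $|d_K|\le X$ satisfy $p(K,\ell)\le(\log X)^B$ for every prime $\ell\le C_0(\log X)^2$ not dividing $6d_K$.
\end{lemma}
\begin{proof}
Let $B$ be large and let $X$ be large in terms of $B$ and $C_0$. Put $y=(\log X)^B$. Fix $\ell$, and let $\mathcal P$ be the set of primes $p\le y$ satisfying \eqref{eq:AP}. The quantitative form of Linnik's theorem \cite[Corollary 18.8]{IK} gives $|\mathcal P|\gg y\ell^{-3/2}/\log y$, and hence $|\mathcal P|\ge y(\log X)^{-4}$.

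If no prime of $\mathcal P$ splits in $K$, then $|\sum_{p\in\mathcal P}\chi_K(p)|\ge|\mathcal P|/2$, as only $O(\log X)$ primes ramify. Let $k$ be the least integer with $y^k\ge X^2$. The multiplicative large sieve \cite[Theorem 7.13]{IK} gives
$$\sum_{|d_K|\le X}\Big|\sum_{p\in\mathcal P}\chi_K(p)\Big|^{2k}\le(X^2+y^k)\,k!\,|\mathcal P|^k .$$
So the number of such fields is at most
$$2(4ky/|\mathcal P|)^k\le2(\log X)^{5k}\le2(\log X)^5X^{10/B}.$$
We sum over $\ell$ and take $B>10/\eps$.
\end{proof}

\subsection{Twisting}
For $\chi\in\widehat{\Cl_K^+}$ and $\psi\in\Xi$, put $\chi_\psi=\chi\cdot(\psi\circ N_{K/\Q})$. The norm of an element of $\Z+12\OO_K$ is a square modulo $12$, so $\chi_\psi$ is a character of $\Pic^+(\Z+12\OO_K)$. This group has order $O(h_K)$. We have
\begin{equation}\label{eq:twist}
L((f\otimes\psi)\times\chi,s)=L(f\times\chi_\psi,s),\qquad \chi_\psi(\fp)=\chi(\fp)\psi(p),
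\end{equation}
and for $f\in\mathcal B_p$ the newform $f\otimes\psi$ has level at most $144p$. If $K$ is real, then $\chi_\psi$ is admissible exactly when $\chi(J)=-\psi(-1)$. Finally, at a prime $p\equiv5\bmod12$ the two even characters in $\Xi$ take opposite values, and so do the two odd ones.

\begin{proof}[Proof of Theorem \ref{thm:every}]
Consider the two characters $\psi\in\Xi$ with $\psi(-1)=-\chi(J)$ if $K$ is real, and the two even ones if $K$ is imaginary. Let $\FF$ be the union of the Galois orbits of those of the two characters $\chi_\psi$ which are admissible. Both have the same field of values as $\chi$, so each orbit makes up at least half of $\FF$.

Apply Theorem \ref{thm:main} with $\delta=1/3$ and put $p=p(K,\ell)$. Then $p\ll(\log|d_K|)^{16}$ by Lemma \ref{lem:Q}. For one of the two choices of $\psi$ we have $\chi_\psi(\fp)\ne1$, and this $\chi_\psi$ is admissible. Its orbit contains a character outside $\mathcal E$, which is again non-trivial at $\fp$. The cycle of that character is non-zero, and hence so is $z_{\chi_\psi}$. Choose $f\in\mathcal B_p$ with $z_{\chi_\psi,f}\ne0$. By Lemma \ref{lem:period} and \eqref{eq:twist}, the newform $f\otimes\psi$ has the required property.
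\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
We may assume that $\delta\ge1/(2h_K)$, since for this value there are already no exceptions. Let $\FF$ be the set of all admissible characters of $\Pic^+(\Z+12\OO_K)$. Apply Theorem \ref{thm:main} with a small constant multiple of $\delta$, so that $|\mathcal E|\le\delta h_K/4$. Put $p=p(K,\ell)$. As $\log\ell\ll\log d_K$, Lemma \ref{lem:Q} gives $p\ll\delta^{-8}(\log d_K)^{16}$. Let $f\in\mathcal B_p$ be $\ell$-Eisenstein.

The conditions \eqref{eq:local} say that $\chi_\psi\in\FF$ and $\chi_\psi(\fp)\ne1$. At most $4|\mathcal E|$ pairs have $\chi_\psi\in\mathcal E$, and for the remaining pairs we apply Lemma \ref{lem:period} and \eqref{eq:twist}. Every $\chi$ occurs in a pair, because the two characters $\psi$ of the correct parity take different values at $p$. The last assertion follows by the pigeonhole principle.
\end{proof}

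\begin{proof}[Proof of Theorem \ref{thm:imag}]
Apply Theorem \ref{thm:main} to the set of non-trivial characters of $\Cl_K^+$ with $\delta=1/\log|d_K|$. Put $p=p(K,\ell)\ll(\log|d_K|)^{24}$, and let $f\in\mathcal B_p$ be $\ell$-Eisenstein. By Lemma \ref{lem:period} it remains to count the characters with $\chi(\fp)=1$. There are $h_K/m$ of them, where $m$ is the order of $\fp$ in the class group. A generator of $\fp^m$ is not rational, so $p^m\ge|d_K|/4$. Thus $m\gg\log|d_K|/\log\log|d_K|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Discard the fields with $|d_K|\le X^\eps$. In each of the three proofs above we have $\ell\ll(\log X)^2$, so we may use Lemma \ref{lem:sieve} in place of Lemma \ref{lem:Q}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We will define below what it means for an admissible character to be \emph{$\ell$-regular}. The definition does not involve the level $p$, and it has the following two properties.

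\begin{prop}\label{prop:reg}
Let $\OO$ be a quadratic order of discriminant $D$, and put $h=|\Pic^+(\OO)|$. Let $\FF$ be a Galois orbit of admissible characters which are primitive for $\OO$.
\begin{enumerate}[\rm(i)]
\item There is a positive integer $M\le|D|^{C|\FF|}$ such that, for each prime $\ell\nmid6hD$, at most $v_\ell(M)$ characters in $\FF$ fail to be $\ell$-regular.
\item Let $\ell\nmid6hD$ and let $\chi\in\FF$ be $\ell$-regular. Let $p\nmid D$ be a split prime with $p\equiv1\bmod\ell$ and $\chi(\fp)\ne1$. Then $z_{\chi,f}\ne0$ for every $\ell$-Eisenstein $f\in\mathcal B_p$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:reg}]
Split $\FF$ into Galois orbits. Each is primitive for an order whose discriminant divides $D$ and whose narrow class number divides $h$. Let $M\le|D|^{C|\FF|}$ be the product of the integers given by (i). Call a prime $\ell$ \emph{bad} if $\ell\mid6hD$ or $v_\ell(M)>\delta|\FF|$. Then
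$$\sum_{\ell\text{ bad}}\log\ell\le\log(6h|D|)+C\delta^{-1}\log|D|\ll\delta^{-1}\log|D| .$$
By Chebyshev's estimate, some prime $\ell\ll\delta^{-1}\log|D|$ is not bad. Let $\mathcal E$ be the set of characters in $\FF$ which are not $\ell$-regular. Then $|\mathcal E|\le v_\ell(M)\le\delta|\FF|$, and (ii) completes the proof.
\end{proof}

It remains to prove Proposition \ref{prop:reg}. In the proofs of (ii), $R\subset\overline\Q_\ell$ denotes the ring of integers of a finite extension of $\Q_\ell$ containing the $h$-th roots of unity and the eigenvalues of $f$. We write $\varpi$ for a uniformizer and $k$ for the residue field. As $\ell\nmid h$, the element $\chi(\fp)-1$ is a unit of $R$.

\subsection{Closed geodesics}
Let $K$ be real, and put $\Psi(A)=\Psi(\gamma_A)$. Since $\Psi$ is a class function on $\mathrm{SL}_2(\Z)$, this integer can be computed from \eqref{eq:gammaA} using any positively oriented basis of $\fa$. In particular it does not depend on $p$. By the formula of Hecke and Meyer \cite{Mey} (see also \cite{Zag}) we have $\Psi(A)=\pm12\zeta(A,0)$, where the sign depends only on the convention for orientations. By \eqref{eq:partial},
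$$\alpha_\chi:=\sum_A\overline\chi(A)\Psi(A)=\pm12L(\chi,0).$$
Since $\chi$ is non-trivial at both real places, the functional equation gives $|L(\chi,0)|=\pi^{-2}D^{1/2}|L(\chi,1)|$. Therefore
\begin{equation}\label{eq:alpha}
0<|\alpha_\chi|\ll_\eps D^{1/2+\eps}.
\end{equation}
We call $\chi$ \emph{$\ell$-regular} if the algebraic integer $\alpha_\chi$ is a unit in $\overline\Z_\ell$.

\begin{proof}[Proof of Proposition \ref{prop:reg}(i) for real $K$]
The number $M=|\prod_{\chi\in\FF}\alpha_\chi|$ is the absolute value of the norm of an element of $\Z[\chi]$. By \eqref{eq:alpha} it is a positive integer of size at most $D^{C|\FF|}$. If $\ell\nmid h$, then $\Q_\ell(\chi)$ is unramified over $\Q_\ell$. So each $\alpha_\chi$ which is not a unit contributes at least $1$ to $v_\ell(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}(ii) for real $K$]
The matrix $\gamma_A'$ of \eqref{eq:Rad} describes multiplication by $\epsilon$ in the positively oriented basis $p\omega_1,\omega_2$ of $\fa\fp$. Thus $\Phi([\mathcal C_A(p)])=\Psi(A\fp)-\Psi(A)$, and
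\begin{equation}\label{eq:Phiz}
\Phi(\widetilde z_\chi)=(\chi(\fp)-1)\alpha_\chi .
\end{equation}
This is a unit of $R$.

Let $\HH_\fm^-$ be the $(-1)$-eigenspace of $\iota$ on $\HH\otimes_\T\T_\fm$. By Theorem \ref{thm:Mazur} it is a direct summand of a free module over a local ring, so it is free. Its rank is one, since each eigenspace of $\iota$ on $\HH\otimes\Q$ is free of rank one over $\T\otimes\Q$. Hence $N=\HH_\fm^-\otimes_{\Z_\ell}R$ is free of rank one over $\T_\fm\otimes_{\Z_\ell}R$, which is a local ring with maximal ideal $(\fm,\varpi)$. We regard $N$ as a direct summand of $\HH\otimes R$.

Since $\ell\mid p-1$, it follows from \eqref{eq:Phi} that $\Phi\bmod\varpi$ descends to $\HH\otimes R$ and factors through $N/(\fm,\varpi)N$. By \eqref{eq:Phiz} and Nakayama's lemma, the projection of $z_\chi$ \emph{generates} $N$.

Now consider the functional
$$\HH\to\C\cong\overline\Q_\ell,\qquad v\mapsto\Re\int_vf(z)dz .$$
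It is non-zero and odd under $\iota$, and $\T$ acts on it through the eigenvalues of $f$. As $f$ is $\ell$-Eisenstein, its $R$-linear extension to $\HH\otimes R$ factors through $N$. A non-zero eigenfunctional cannot vanish on a generator. So it does not vanish on $z_\chi$, which means that $z_{\chi,f}\ne0$.
\end{proof}

\subsection{Heegner points}
Let $K$ be imaginary, and let $H$ and $G$ be as in Section \ref{sec:cycles}. Regard $\Delta$ as a function of lattices. For an ideal $\fa$ of $\OO$ prime to the conductor, put $\theta(\fa)=\Delta(\fa^{-1})/\Delta(\OO)$. The theory of complex multiplication \cite[Chapter 12]{Lan} gives
$$\theta(\fa)\in H^\times,\qquad \theta(\fa)\OO_H=\fa^{12}\OO_H,\qquad \theta(\fa\fb)=\theta(\fa)^{\sigma_\fb}\theta(\fb).$$
Write $\fa^h=\beta\OO$. Then
$$\upsilon(\fa)=\theta(\fa)^h\beta^{-12}$$
is a unit of $H$. It depends only on the class of $\fa$, and it satisfies the same cocycle relation as $\theta$. Let $I_G\subset\Z[G]$ be the augmentation ideal. We obtain a homomorphism of $G$-modules
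$$\kappa:I_G\to\OO_H^\times,\qquad \sigma_\fa-1\mapsto\upsilon(\fa).$$
For $\chi\ne1$, the idempotent $e_\chi=h^{-1}\sum_\sigma\overline\chi(\sigma)\sigma$ lies in $I_G\otimes\overline\Z_\ell$. We call $\chi$ \emph{$\ell$-regular} if $\kappa(e_\chi)\ne0$ in $\OO_H^\times\otimes\overline\F_\ell$. Note that a prime $\ell\nmid6D$ is unramified in $H$, so that $\mu_\ell\not\subset H$.

\begin{proof}[Proof of Proposition \ref{prop:reg}(i) for imaginary $K$]
Let $\tau_\fa$ be the point of the standard fundamental domain which corresponds to the lattice $\fa^{-1}$. Put $F(\fa)=\log\big((\Im\tau_\fa)^6|\Delta(\tau_\fa)|\big)$. Then
\begin{equation}\label{eq:log}
\log|\upsilon(\fa)^{\sigma_\fb}|=h\big(F(\fa\fb)-F(\fb)\big)\ll h|D|^{1/2},
\end{equation}
since $\Im\tau_\fa\le|D|^{1/2}/2$. The linear extension of $\log|\cdot|$ therefore takes the value $\sum_\fa\overline\chi(\fa)F(\fa)$ on $\kappa(e_\chi)$, where the sum runs over $\Pic^+(\OO)$. By Kronecker's limit formula and \eqref{eq:partial}, this is a non-zero multiple of $L(\chi,1)$. Hence $\kappa(e_\chi)\ne0$ in $\OO_H^\times\otimes\C$ for every $\chi\in\FF$.

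Put $n=|\FF|$ and $\xi=h\sum_{\chi\in\FF}e_\chi$. Then $\xi\in I_G$, and its coefficients are at most $h$ in absolute value. Let $U$ be the image of $\OO_H^\times$ under the logarithmic embedding. Let $U_0\subset U$ be the image of $\kappa(\Z[G]\xi)$, and let $U_1=U\cap\Q U_0$ be its saturation. By the previous paragraph, $U_0\otimes\C$ is the sum of the characters in $\FF$, each occurring once. We define
$$M=[U_1:U_0]=\operatorname{covol}(U_0)/\operatorname{covol}(U_1).$$

By \eqref{eq:log}, the lattice $U_0$ is generated by vectors of length at most $|D|^C$. Hadamard's inequality gives $\operatorname{covol}(U_0)\le|D|^{Cn}$. On the other hand, a non-zero algebraic integer of degree $m$ which is not a root of unity has Mahler measure at least $1+(52m\log6m)^{-1}$, by \cite{BM}. As $[H:\Q]=2h$, every non-zero vector of $U$ has length at least $|D|^{-C}$. Minkowski's first theorem then gives $\operatorname{covol}(U_1)\ge(n^{-1/2}|D|^{-C})^n$. Thus $M\le|D|^{Cn}$.

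Finally let $\ell\nmid6hD$. Then $\OO_H^\times\otimes\overline\F_\ell=U\otimes\overline\F_\ell$, and $U_1\otimes\overline\F_\ell$ injects into this space because $U_1$ is saturated. The space $U_1\otimes\overline\F_\ell$ has dimension $n$, and the image of $U_0\otimes\overline\F_\ell$ in it is spanned by the $n$ vectors $\kappa(e_\chi)$. So the number of these vectors which vanish is at most $\dim_{\F_\ell}\big((U_1/U_0)\otimes\F_\ell\big)\le v_\ell(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}(ii) for imaginary $K$]
We begin with the descent of Gross \cite{Gro}. The divisor class
$$P=\tfrac{p-1}\ell\big((\infty)-(0)\big)\in\JJ(\Q)$$
is killed by $\fm$. The Weil pairing with $P$ defines a Galois equivariant map $\pi:\JJ[\ell]\to\mu_\ell$. Since $\T$ is self-adjoint for the Weil pairing, $\pi$ factors through $\JJ[\ell]/\fm\JJ[\ell]=T_\fm\JJ/\fm T_\fm\JJ$. Consider the composition of the Kummer map with $\pi$:
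\begin{equation}\label{eq:descent}
\JJ(H)\to H^1(H,\JJ[\ell])\to H^1(H,\mu_\ell)=H^\times\otimes\F_\ell .
\end{equation}
The divisor of $u$ is $\ell$ times the divisor defining $P$. Hence \eqref{eq:descent} sends the class of an $H$-rational divisor $Z$ of degree zero, supported away from the cusps, to $u(Z)^{\pm1}$, with a fixed sign (see \cite[Section 2]{Sch}).

We have $u(x)=p^{-12}\theta(\fp)$. Every $\xi\in I_G$ kills $K^\times$, so
$$u(\xi x)^h=\upsilon(\fp)^\xi=\kappa\big(\xi(\sigma_\fp-1)\big).$$
Extend scalars and take $\xi=e_\chi$. We find that \eqref{eq:descent} sends $z_\chi=he_\chi x\in\JJ(H)\otimes R$ to
\begin{equation}\label{eq:image}
\pm(\chi(\fp)-1)\,\kappa(e_\chi)\in H^\times\otimes k .
\end{equation}
This is non-zero, because $\chi$ is $\ell$-regular and $\OO_H^\times\otimes\F_\ell$ injects into $H^\times\otimes\F_\ell$.

We now pass to the given form $f$. By Theorem \ref{thm:Mazur}, the Galois module
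$$T_f=T_\fm\JJ\otimes_{\T_\fm,f}R$$
is \emph{free} over $R$, and $T_f/\varpi=(T_\fm\JJ/\fm T_\fm\JJ)\otimes k$. The Kummer map gives a $G$-equivariant homomorphism
\begin{equation}\label{eq:kummer}
\JJ(H)\otimes R\to H^1(H,T_f),
\end{equation}
under which $\T$ acts through the eigenvalues of $f$. Let $b$ be the image of $z_\chi$. It lies in the $\chi$-eigenspace of $G$. The map $T_f\to\mu_\ell\otimes k$ induced by $\pi$ sends $b$ to \eqref{eq:image}, so $b\ne0$.

The exact sequence $0\to T_f\xrightarrow{\varpi}T_f\to T_f/\varpi\to0$ shows that the $\varpi$-torsion of $H^1(H,T_f)$ is a quotient of $H^0(H,T_f/\varpi)$. The constituents of $T_f/\varpi$ are the trivial and the cyclotomic character, and the latter is non-trivial over $H$. Hence $G$ acts trivially on $H^0(H,T_f/\varpi)$. Since $\chi\ne1$ and $\ell\nmid h$, the $\chi$-eigenspace of $H^1(H,T_f)$ is torsion-free. Thus $b$ is not torsion. After inverting $\ell$, the map \eqref{eq:kummer} factors through the projection to the $f$-isotypic component. We conclude that $z_{\chi,f}\ne0$.
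\end{proof}

\section{Applications}

\subsection{Closed geodesics}
Corollary \ref{cor:all} is the case $\delta=1/(2h_K)$ of Theorem \ref{thm:real}.

\begin{proof}[Proof of Proposition \ref{prop:large}]
By Lemma \ref{lem:period} it suffices to show that $z_\chi\ne0$. Suppose otherwise. As $\HH$ is torsion-free, we then have $\widetilde z_\chi=mv_E$ with $m\in\Z[\chi]$. The identity \eqref{eq:Phiz} holds for every split prime, and it shows that $m$ is the number \eqref{eq:coord}. By \eqref{eq:alpha}, $m$ is non-zero and all its conjugates are $O_\eps(d_K^{1/2+\eps}/p)$. This is impossible for an algebraic integer once $p\gg_\eps d_K^{1/2+\eps}$.
\end{proof}

\subsection{Ranks over the Hilbert class field}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Take $p$ and $f$ as in the proof of Theorem \ref{thm:imag}, and let $\mathcal A$ be the quotient of $J_0(p)$ attached to $f$. The Hecke field $E$ of $f$ has degree $\dim\mathcal A$. Let $V\subset\mathcal A(H)\otimes\Q$ be the $E$-vector space spanned by the images of the $h_K$ divisors $(x^\sigma)-(\infty)$. Then $\dim_EV\le h_K$. The space $V\otimes_E\C$ contains the vectors $z_{\chi,f}$, which lie in distinct eigenspaces of $G$, and $(1+o(1))h_K$ of them are non-zero. Hence $\dim_\Q V=(1+o(1))h_K\dim\mathcal A$.
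\end{proof}

\end{document}
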